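\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{definition}[theorem]{\sc Definition}
\newenvironment{proof}{\noindent{\sc Proof.}\quad}{\hspace*{\fill}$\Box$\par\bigskip}
\newcommand{\remark}{\noindent{\sc Remark.}\quad}
\newcommand{\note}{\noindent{\sc Note.}\quad}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Emin}{\mathcal E^1_{\min}}
\newcommand{\E}{\mathrm E}
\newcommand{\nn}{\mathrm n}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hol}{\mathrm{Hol}_0}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle_\mu}
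\DeclareMathOperator*{\prlim}{pr\,lim}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title{Test Functions in Non-Gaussian Analysis:\\ a Proof by Neumann Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kondratiev, Streit, Westerkamp and Yan proved that the Appell polynomials of
any analytic measure on a co-nuclear space generate one and the same test
function space, that of the entire functions of order one and minimal type.
We give a short, self-contained proof. It rests on the fact that convolution
with the measure is close to the identity on functions of small exponential
type. The characterization theorems for test functions and distributions
follow as well.
\end{abstract}

\tableofcontents

\section{Background and Introduction}

For a non-Gaussian measure $\mu$ on the dual $\cN'$ of a nuclear space, the
role of the Hermite polynomials can be taken by the Appell polynomials of
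$\mu$. This idea was developed for smooth measures in \cite{Da91,ADKS96}.
Kondratiev, Streit, Westerkamp and Yan \cite{KSWY98} carried it over to all
measures with an analytic Laplace transform. Their main theorem states that the
test function space $(\cN)^1_\mu$, which is defined through Appell expansions,
does not depend on $\mu$ and consists of the entire functions of order one and
minimal type.\medskip

The proof in \cite{KSWY98} treats the two inclusions separately. One needs a
growth estimate for the Appell polynomials. The other needs bounds for the
moment kernels of $\mu$ and a formula for reordering a Taylor series into an
Appell series. These estimates, and the comparison of supremum norms with
Hilbertian norms, are obtained from the polarization inequality and the kernel
theorem.\medskip

The theorem has been extended to more general generating functions in
\cite{KSS97,Ka13}, and to Sheffer sequences in \cite{FKLOS19}, which
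generalizes the one dimensional work of Grabiner \cite{Gr88}. The starting
point of \cite{FKLOS19} is again a bound for the Taylor kernels of the
generating function. Closest in spirit to what follows is \cite{Te04}, where
test function spaces are compared by means of annihilation operators of
infinite order.\bigskip

\noindent{\it Aim of the present work.} We prove the theorem of \cite{KSWY98}
without estimating any Appell polynomial or moment kernel. Consider the
convolution
\[
C_\mu f(z)=\int_{\cN'}f(z+x)\,\dd\mu(x).
\]
It turns Appell polynomials into monomials, so the Appell norms of $f$ are the
Taylor norms of $C_\mu f$. With respect to the Taylor norm of index $(p,q)$,
differentiation is a backward shift with the small weight $2^{-q/2}$. Hence
translations are close to the identity, and so is their average:
\begin{equation}\label{key}
\|C_\mu-1\|\le\int_{\cN'}\bigl(e^{2^{-q/2}|x|_{-p}}-1\bigr)\,\dd\mu(x)
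\longrightarrow0\qquad(q\to\infty,\ p\text{ large}).
\end{equation}
This one inequality gives both inclusions, and no series has to be reordered.
The polarization inequality and the kernel theorem are not needed either.
Nuclearity enters only through the remark that a ball of one norm contains
cubes of a stronger norm, of a size independent of their dimension.\bigskip

\noindent{\it Central results.} For every analytic probability measure $\mu$ we
prove that
\begin{itemize}
\item $(\cN)^1_\mu=\Emin(\cN')$ topologically (Theorem~\ref{main}; this is the
main theorem of \cite[\S5]{KSWY98});
\item the identity already holds for the individual Hilbert spaces of large
index, with no shift of the indices and with constants tending to $1$
(Theorem~\ref{main});
\item the transforms $C_\mu$ and $S_\mu$ characterize test functions and
distributions as in \cite[\S8]{KSWY98} (Theorems~\ref{Cchar} and~\ref{Schar}).
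\end{itemize}
No result of the papers quoted above is used. We need only elementary Hilbert
space theory, integration theory and Taylor expansions of holomorphic
functions. Wick calculus and positive distributions are not discussed.\medskip

Several ingredients are known. The action of $C_\mu$ on Appell polynomials is
their classical mean value property, see e.g.\ \cite{Ta13}. Its consequence
(\ref{isometry}) appears in \cite[\S8]{KSWY98}, where it is derived after the
main theorem. Operator calculus on functions of small exponential type is
classical in one variable, see \cite{BB58}. Averaging over signs and Parseval's
identity on a polydisc are standard devices, and Gaussian averages are used to
compute kernel norms in \cite{GKS97,GMN22}. What we add is the reduction of the
theorem to (\ref{key}), together with short proofs of the two auxiliary facts
on which this reduction depends.

\section{Preliminaries}

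\subsection{Nuclear triples}

We keep the setting of \cite{KSWY98}. Thus $\cN=\bigcap_{p\in\N}\cH_p$ is a
real separable nuclear Fr\'echet space, dense in each of the Hilbert spaces
$\cH_p$, whose norms $|\cdot|_p$ increase with $p$. For every $p$ there is
$p'>p$ such that the embedding $\cH_{p'}\hookrightarrow\cH_p$ has a finite
Hilbert--Schmidt norm $h=h_{p',p}$. The dual space is
$\cN'=\bigcup_p\cH_{-p}$, and the dual embedding
$\cH_{-p}\hookrightarrow\cH_{-p'}$ has the same Hilbert--Schmidt norm. We put
$|x|_{-p}=\infty$ for $x\in\cN'\setminus\cH_{-p}$.

A subscript $\C$ indicates complexification, and all pairings
$\langle\cdot,\cdot\rangle$ are bilinear. The norms of the symmetric Hilbert
tensor powers $\cH_{\pm p,\C}^{\hat\otimes n}$ are again written
$|\cdot|_{\pm p}$, and
$\cN_\C^{\hat\otimes n}=\bigcap_p\cH_{p,\C}^{\hat\otimes n}$. The space
$\cP(\cN')$ of continuous polynomials consists of the finite sums
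$\sum_n\langle z^{\otimes n},f^{(n)}\rangle$ with
$f^{(n)}\in\cN_\C^{\hat\otimes n}$.

With $p,p',h$ as above, let $V$ and its two norms be one of the following:
\[
\begin{array}{llll}
\text{(A)}& V=\cN\text{ or }\cN_\C,\quad&|\cdot|=|\cdot|_{p'},\quad&|\cdot|_*=|\cdot|_p;\\[1mm]
\text{(B)}& V=\cH_{-p,\C},&|\cdot|=|\cdot|_{-p},&|\cdot|_*=|\cdot|_{-p'}.
\end{array}
\]
Every finite dimensional subspace $L\subset V$ has a basis $e_1,\dots,e_d$
which is orthonormal for $|\cdot|$ and orthogonal for $|\cdot|_*$. Since
$\sum_k|e_k|_*^2\le h^2$, Pythagoras' theorem gives
\begin{equation}\label{cube}
\Bigl|\sum_{k=1}^d\zeta_ke_k\Bigr|_*\le h\,\max_k|\zeta_k|
\qquad\text{for all scalars }\zeta_k .
\end{equation}

\subsection{Holomorphic functions and their kernels}

Holomorphy is understood as in \cite{Di81}. A holomorphic function $F$ is
holomorphic in the usual sense on finite dimensional sections, and its
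derivatives $\dd^nF(0)$ are symmetric $n$-linear forms.

\begin{lemma}\label{kernels}
Let $V$ be complex, of type {\rm(A)} or {\rm(B)}, and let $K$ be its completion
with respect to $|\cdot|$. Suppose that $F$ is holomorphic and $|F|\le M$ on
the ball $\{v\in V:|v|_*<R\}$. Then the forms $\frac1{n!}\dd^nF(0)$ are given
by kernels $F^{(n)}\in(K')^{\hat\otimes n}$, and
\[
\sum_{n=0}^\infty(R/h)^{2n}\,|F^{(n)}|^2\le M^2 .
\]
\end{lemma}

\begin{proof}
Regard $A_n=\frac1{n!}\dd^nF(0)$ as a linear functional on the algebraic tensor
power of $V$. Fix $L$ and a basis as in (\ref{cube}). For a multi-index
$\alpha$ with $|\alpha|=n$ there are $m_\alpha=n!/\alpha!$ tensors
$e_{k_1}\otimes\dots\otimes e_{k_n}$ which contain each $e_k$ exactly
$\alpha_k$ times, and $A_n$ takes a common value $a_\alpha$ on them. So the
squared norm of $A_n$ on $L^{\otimes n}$ is
$\sum_{|\alpha|=n}m_\alpha|a_\alpha|^2$. Put $r=R/h$. By (\ref{cube}) the
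function
\[
F\Bigl(r\sum_k\zeta_ke_k\Bigr)=\sum_\alpha r^{|\alpha|}m_\alpha a_\alpha\,\zeta^\alpha
\]
is holomorphic and bounded by $M$ on the open unit polydisc. From
$m_\alpha\ge1$ and Parseval's identity on the tori $|\zeta_k|=t$, $t\uparrow1$,
we get
\[
\sum_nr^{2n}\bigl\|A_n|_{L^{\otimes n}}\bigr\|^2
\le\sum_\alpha r^{2|\alpha|}m_\alpha^2|a_\alpha|^2\le M^2 .
\]
The norms on the left increase with $L$, and each algebraic tensor lies in some
$L^{\otimes n}$. Taking the supremum over $L$, we see that the $A_n$ extend to
bounded symmetric functionals on $K^{\otimes n}$ with the stated bound.
\end{proof}

The space $\Emin(\cN'_\C)$ consists of the functions on $\cN'_\C$ which are
entire on each $\cH_{-p,\C}$ and for which the norms
\[
\nn_{p,l}(f)=\sup_{z\in\cH_{-p,\C}}|f(z)|\exp(-2^{-l}|z|_{-p}),\qquad p,l\in\N,
\]
are finite. These norms define its topology. Such a function is determined by
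its values on $\cN'$, as one sees from $\lambda\mapsto f(x+\lambda y)$. We
identify it with its restriction and then write $\Emin(\cN')$ for the space.

Next let $\E_{p,q}$ be the Hilbert space of power series
$f(z)=\sum_n\langle z^{\otimes n},f^{(n)}\rangle$,
$f^{(n)}\in\cH_{p,\C}^{\hat\otimes n}$, with finite \emph{Taylor norm}
\[
\tn f_{p,q}^2=\sum_{n=0}^\infty(n!)^2\,2^{nq}\,|f^{(n)}|_p^2 .
\]
Clearly $\cP(\cN')$ is dense in $\E_{p,q}$. Since
$|f^{(n)}|_p\le\tn f_{p,q}\,2^{-nq/2}/n!$, the series converges uniformly on
bounded subsets of $\cH_{-p,\C}$, and
\begin{equation}\label{eval}
|f(z)|\le\tn f_{p,q}\exp(2^{-q/2}|z|_{-p}).
\end{equation}
Thus $\E_{p,q}$ is a space of entire functions on $\cH_{-p,\C}$ with continuous
point evaluations.

\begin{proposition}\label{norms}
$\Emin(\cN'_\C)=\prlim\limits_{p,q\in\N}\E_{p,q}$ topologically.
\end{proposition}

\begin{proof}
By (\ref{eval}) we have $\nn_{p,l}(f)\le\tn f_{p,2l}$. Conversely, given $p,q$,
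choose $p'$ with $h=h_{p',p}<\infty$ and $l$ with $eh2^{-l}\le2^{-1-q/2}$. Let
$f\in\Emin(\cN'_\C)$ and $M=\nn_{p',l}(f)$. For $n\ge1$ we have $|f|\le Me^n$
on the ball $|z|_{-p'}<2^ln$. Lemma~\ref{kernels}, case (B), provides Taylor
kernels with
\[
n!\,|f^{(n)}|_p\le n!\,Me^n\Bigl(\frac h{2^ln}\Bigr)^n\le M\,2^{-n}\,2^{-nq/2}.
\]
Together with $|f(0)|\le M$ this gives $\tn f_{p,q}\le2\,\nn_{p',l}(f)$.
\end{proof}

\section{Analytic measures}

Let $\mu$ be a probability measure on the cylinder $\sigma$-algebra of $\cN'$.
This $\sigma$-algebra contains the balls, and hence the Borel sets, of each
separable Hilbert space $\cH_{-p}$. We make one assumption throughout.\bigskip

\noindent{\sc Assumption.}\quad The Laplace transform
$l_\mu(\theta)=\int e^{\langle x,\theta\rangle}\,\dd\mu(x)$ exists and is
holomorphic near $0\in\cN_\C$. Such measures are called \emph{analytic} and
form the class $\mathcal M_a(\cN')$.\bigskip

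The next lemma is known, see \cite[\S3]{KSWY98}. The proof given here avoids
moment estimates.

\begin{lemma}\label{expint}
There are $p_\mu\in\N$ and $\varepsilon>0$ such that
$\int e^{\varepsilon|x|_{-p_\mu}}\,\dd\mu(x)<\infty$.
\end{lemma}

\begin{proof}
By continuity at zero, $l_\mu\le M$ on some ball
$\{\xi\in\cN:|\xi|_p\le\delta\}$. Choose $p_\mu=p'$ with $h=h_{p',p}<\infty$
and put $\varepsilon=\delta/h$. For $L\subset\cN$ take a basis as in
(\ref{cube}), case (A). Then $|x|_L=(\sum_k\langle x,e_k\rangle^2)^{1/2}$ is
the norm of the functional $x$ on $(L,|\cdot|_{p'})$.

Let $\Av$ denote the average over the $2^d$ points
$\xi=\varepsilon\sum_k\pm e_k$. They all lie in the ball above, and
$\Av\langle x,\xi\rangle^2=\varepsilon^2|x|_L^2$. The function
$\cosh\sqrt t=\sum_nt^n/(2n)!$ is convex for $t\ge0$, so Jensen's inequality
gives
\[
\cosh(\varepsilon|x|_L)\le\Av\cosh\langle x,\xi\rangle=\Av e^{\langle x,\xi\rangle}.
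\]
Hence $\int\cosh(\varepsilon|x|_L)\,\dd\mu\le M$. Let $L$ run through an
increasing sequence with dense union in $\cN$. Then $|x|_L\uparrow|x|_{-p'}$
for every $x\in\cN'$, and monotone convergence finishes the proof.
\end{proof}

In particular $\mu(\cH_{-p_\mu})=1$. The quantity
\[
\kappa_{p,q}=\int_{\cN'}\bigl(e^{2^{-q/2}|x|_{-p}}-1\bigr)\,\dd\mu(x)
\]
decreases in $p$ and $q$, and $\kappa_{p_\mu,q}\to0$ as $q\to\infty$ by
dominated convergence. Fix $q_\mu$ with $\kappa_{p_\mu,q_\mu}\le\frac12$. We
call a pair $(p,q)$ \emph{large} if $p\ge p_\mu$ and $q\ge q_\mu$.

\section{Convolution and the Appell polynomials}

We come to the estimate announced in the introduction.

\begin{proposition}\label{neumann}
For large $(p,q)$ the convolution $C_\mu$ is a bounded operator on $\E_{p,q}$,
and
\[
\|C_\mu-1\|\le\kappa_{p,q}\le\tfrac12 .
\]
In particular it has the bounded inverse
$C_\mu^{-1}=\sum_{k\ge0}(1-C_\mu)^k$.
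\end{proposition}

\begin{proof}
Let $D_x$ be the derivative in the direction $x\in\cH_{-p}$. The kernel of
order $n-1$ of $D_xf$ is $n$ times the contraction of $f^{(n)}$ with $x$.
Therefore
\[
\tn{D_xf}_{p,q}^2\le\sum_{n\ge1}\bigl((n-1)!\bigr)^2\,2^{(n-1)q}\,
n^2|x|_{-p}^2|f^{(n)}|_p^2\le2^{-q}|x|_{-p}^2\,\tn f_{p,q}^2 .
\]
By Taylor's formula $f(\cdot+x)=e^{D_x}f$, and the exponential series gives
\[
\|e^{D_x}-1\|\le e^{2^{-q/2}|x|_{-p}}-1 .
\]
The map $x\mapsto e^{D_x}$ is norm continuous on the separable space
$\cH_{-p}$, which carries $\mu$. So $\int e^{D_x}\,\dd\mu(x)$ exists as a
Bochner integral and lies within distance $\kappa_{p,q}$ of the identity. It
equals $C_\mu$ because point evaluations are continuous.
\end{proof}

\note The operator $1-C_\mu$ lowers the degree of a polynomial, since each
$1-e^{D_x}$ does. It preserves $\E_{p,q}$ for all large $(p,q)$, and hence it
preserves $\cP(\cN')$. The Neumann series therefore terminates on $\cP(\cN')$,
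and $C_\mu$ is a bijection of that space.\bigskip

The \emph{Appell polynomials} $P_n^\mu(z)\in(\cN_\C^{\hat\otimes n})'$,
$z\in\cN'_\C$, are defined by the expansion
\begin{equation}\label{gen}
e_\mu(\theta;z):=\frac{e^{\langle z,\theta\rangle}}{l_\mu(\theta)}
=\sum_{n=0}^\infty\frac1{n!}\langle P_n^\mu(z),\theta^{\otimes n}\rangle
\end{equation}
for $\theta$ near $0\in\cN_\C$. The proof of the next lemma also shows that
these kernels exist.

\begin{lemma}\label{appell}
$\langle P_n^\mu,\varphi^{(n)}\rangle
=C_\mu^{-1}\langle\,\cdot^{\otimes n},\varphi^{(n)}\rangle$ for all
$\varphi^{(n)}\in\cN_\C^{\hat\otimes n}$.
\end{lemma}

\begin{proof}
Given $z$, take $(p,q)$ large with $z\in\cH_{-p,\C}$. By (\ref{eval}) the right
hand side, evaluated at $z$, is a continuous linear functional of
$\varphi^{(n)}$. If $2^q|\theta|_p^2<1$, then the exponential series of
$e^{\langle\cdot,\theta\rangle}$ converges in $\E_{p,q}$, and
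$C_\mu e^{\langle\cdot,\theta\rangle}=l_\mu(\theta)e^{\langle\cdot,\theta\rangle}$.
As $C_\mu$ is invertible, $l_\mu(\theta)\ne0$ and
\[
e_\mu(\theta;\cdot)=C_\mu^{-1}e^{\langle\cdot,\theta\rangle}
=\sum_{n=0}^\infty\frac1{n!}\,C_\mu^{-1}\langle\,\cdot^{\otimes n},\theta^{\otimes n}\rangle .
\]
Evaluate at $z$ and compare with (\ref{gen}), using that the
$\theta^{\otimes n}$ are total in $\cN_\C^{\hat\otimes n}$.
\end{proof}

\section{Test functions}

By Lemma~\ref{appell} and the note before it, each $\varphi\in\cP(\cN')$ has a
unique finite expansion $\varphi=\sum_n\langle P_n^\mu,\varphi^{(n)}\rangle$.
Its coefficients $\varphi^{(n)}$ are the Taylor kernels of $C_\mu\varphi$. The
following definition is that of \cite{KSWY98}.

\begin{definition}
Let $(\cH_p)^1_{q,\mu}$ be the completion of $\cP(\cN')$ in the norm
\[
\|\varphi\|_{p,q,\mu}^2=\sum_n(n!)^2\,2^{nq}\,|\varphi^{(n)}|_p^2 .
\]
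The space of test functions is
$(\cN)^1_\mu=\prlim\limits_{p,q\in\N}(\cH_p)^1_{q,\mu}$.
\end{definition}

In other words, for $\varphi\in\cP(\cN')$,
\begin{equation}\label{isometry}
\|\varphi\|_{p,q,\mu}=\tn{C_\mu\varphi}_{p,q}.
\end{equation}

\begin{theorem}\label{main}
Let $\mu\in\mathcal M_a(\cN')$. For large $(p,q)$ we have
$(\cH_p)^1_{q,\mu}=\E_{p,q}$ and
\begin{equation}\label{equiv}
(1-\kappa_{p,q})\,\tn\varphi_{p,q}\le\|\varphi\|_{p,q,\mu}
\le(1+\kappa_{p,q})\,\tn\varphi_{p,q}.
\end{equation}
Consequently
\[
(\cN)^1_\mu=\Emin(\cN')
\]
as topological vector spaces. Under this identification an Appell series
corresponds to its pointwise sum.
\end{theorem}

\begin{proof}
On $\cP(\cN')$ the estimate (\ref{equiv}) follows from (\ref{isometry}) and
Proposition~\ref{neumann}. So the identity map of $\cP(\cN')$ extends to an
isomorphism between the two completions $(\cH_p)^1_{q,\mu}$ and $\E_{p,q}$.
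These isomorphisms are compatible as $(p,q)$ varies, and the large pairs are
cofinal. The projective limits therefore agree, and Proposition~\ref{norms}
identifies them with $\Emin(\cN')$. Finally, an Appell series converging in
$(\cN)^1_\mu$ converges in every $\E_{p,q}$, and thus pointwise on $\cN'_\C$ by
(\ref{eval}).
\end{proof}

\remark The growth estimate for the Appell polynomials, which is an input in
\cite{KSWY98}, is now a consequence. For large $(p,q)$ we have
$\|C_\mu^{-1}\|\le2$, so Lemma~\ref{appell} and (\ref{eval}) give
\[
|P_n^\mu(z)|_{-p}\le2\,n!\,2^{nq/2}\exp(2^{-q/2}|z|_{-p}).
\]

\remark By (\ref{eval}) and Lemma~\ref{expint}, the natural map
$(\cN)^1_\mu\to L^2(\mu)$ is continuous. In \cite{KSWY98} it is called an
embedding, under the further assumption that no non-zero polynomial vanishes
$\mu$-almost everywhere. We have not used that assumption, and it does not
imply injectivity. For example, it holds for $\cN=\R$ and the analytic measure
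$\mu=c\sum_{k\ge1}e^{-k^2}\delta_{k^2}$, whereas the test function
$\sin(\pi\sqrt z)/\sqrt z$ vanishes $\mu$-almost everywhere. The theorems here
concern the completions defined above and are not affected. For the embedding
question see \cite{KK99}.

\section{Characterization theorems}

The characterization of test functions is already contained in the above.

\begin{theorem}\label{Cchar}
$C_\mu$ maps $(\cN)^1_\mu$ isomorphically and homeomorphically onto
$\Emin(\cN'_\C)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{neumann} and Theorem~\ref{main}, $C_\mu$ is an isomorphism
of $(\cH_p)^1_{q,\mu}$ onto $\E_{p,q}$ for every large $(p,q)$. Pass to the
projective limit and use Proposition~\ref{norms}.
\end{proof}

The distribution space $(\cN)^{-1}_\mu$ is the inductive limit of the duals of
the spaces $(\cH_p)^1_{q,\mu}$. Each of the latter is a weighted orthogonal sum
of tensor powers. Its dual therefore consists of the functionals
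\[
\pair{\Phi,\varphi}=\sum_nn!\,\langle\Phi^{(n)},\varphi^{(n)}\rangle
\quad\text{with}\quad
\|\Phi\|_{-p,-q,\mu}^2=\sum_n2^{-nq}|\Phi^{(n)}|_{-p}^2<\infty .
\]

\note In \cite{KSWY98} this functional is written
$\sum_nQ_n^\mu(\Phi^{(n)})$. There $Q_n^\mu(\Phi^{(n)})$ acts on polynomials by
$\varphi\mapsto\int D\varphi\,\dd\mu$, where $D$ is the homogeneous constant
coefficient differential operator with
$Df(0)=n!\langle\Phi^{(n)},f^{(n)}\rangle$. The two descriptions agree: $D$
commutes with translations, so
\[
\int D\varphi\,\dd\mu=(DC_\mu\varphi)(0)=n!\,\langle\Phi^{(n)},\varphi^{(n)}\rangle .
\]
This is the biorthogonality of the Appell system.\bigskip

If $\|\Phi\|_{-p,-q,\mu}<\infty$ and $2^q|\theta|_p^2<1$, the series
(\ref{gen}) converges in $(\cH_p)^1_{q,\mu}$. The $S_\mu$-transform of $\Phi$
is the germ at zero of
\begin{equation}\label{S}
S_\mu\Phi(\theta)=\pair{\Phi,e_\mu(\theta;\cdot)}
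=\sum_{n=0}^\infty\langle\Phi^{(n)},\theta^{\otimes n}\rangle .
\end{equation}
Let $\Hol(\cN_\C)$ be the space of germs of holomorphic functions at
$0\in\cN_\C$. It is the inductive limit of the spaces of bounded holomorphic
functions on the balls $|\theta|_p<2^{-l}$, with the supremum norms
$\nn_{p,l,\infty}$. The next proof follows the outline of \cite{KSWY98}, but
its converse half is now a direct application of Lemma~\ref{kernels}.

\begin{theorem}\label{Schar}
$S_\mu$ maps $(\cN)^{-1}_\mu$ isomorphically and homeomorphically onto
$\Hol(\cN_\C)$.
\end{theorem}

\begin{proof}
Let $\|\Phi\|_{-p,-q,\mu}<\infty$ and $2l>q$. By the Cauchy--Schwarz inequality
the series (\ref{S}) converges uniformly on $|\theta|_p<2^{-l}$, and
\[
\nn_{p,l,\infty}(S_\mu\Phi)\le(1-2^{q-2l})^{-1/2}\,\|\Phi\|_{-p,-q,\mu}.
\]
So $S_\mu$ is continuous. It is injective because the $\Phi^{(n)}$ are the
Taylor kernels of $S_\mu\Phi$.

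Conversely, given $p,l$, choose $p'$ with $h=h_{p',p}<\infty$ and $q$ with
$2^{q/2}\ge2^lh$. Let $F$ be holomorphic and bounded on $|\theta|_p<2^{-l}$. By
Lemma~\ref{kernels}, case (A), its Taylor kernels define a distribution $\Phi$
with $S_\mu\Phi=F$ and
\[
\|\Phi\|_{-p',-q,\mu}\le\nn_{p,l,\infty}(F).
\]
Hence $S_\mu$ is onto and its inverse is continuous.
\end{proof}

\end{document}
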